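# Constraints on Energy Momentum Squared Gravity from GW170817 and photon data

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work we constrain energy momentum squared gravity through the propagation of light. We show that in this theory a fluid, including dark matter, has a refractive index fixed by the same quantity that modifies the Friedmann equations, while gravitational waves are unaffected. We integrate the continuity equation for an arbitrary function of $T_{\mu\nu}T^{\mu\nu}$ and combine the solution with the delay between GW170817 and GRB 170817A. Under stated assumptions on the emission lag and the matter along the line of sight, every monotone function gives a dust universe whose $H^2$ agrees with $\Lambda$CDM to $3\times10^{-11}$ over the range of cosmic chronometers, supernovae and BAO. For the powered model without a cosmological constant we find $|n|<4\times10^{-14}$, against a present limit near $10^{-2}$. Finally we study a multi-component model without mixed terms, using vacuum birefringence and light-by-light scattering. If the quadratic model $f=R+\eta T_{\mu\nu}T^{\mu\nu}$ holds at collider energies, then $|\eta|/2\kappa^2<1.2\times10^{-51}\,{\rm cm^3/erg}$, about thirteen orders of magnitude below the neutron star limit.

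## 1 Introduction

The discovery of the late cosmic acceleration (Riess et al. 1998; Perlmutter et al. 1999) led to many modifications of General Relativity (GR). Interest in them has grown again, because recent baryon acoustic oscillation (BAO) data hint at a percent-level departure from $\Lambda$CDM (Abdul Karim et al. 2025).

Energy momentum squared gravity (EMSG) adds to the action a function of $\mathbf T^2=T_{\mu\nu}T^{\mu\nu}$ (Katirci & Kavuk 2014). Its simplest form is the quadratic model $f=R+\eta\mathbf T^2$ (Roshan & Shojai 2016). The powered model $f=R+\eta(\mathbf T^2)^n$ can accelerate a universe of dust (Board & Barrow 2017; Akarsu, Katirci & Kumar 2018). Scale-independent and logarithmic models were introduced by Akarsu et al. (2018b, 2019).

These models have been compared with data one at a time. Ranjit, Rudra & Kundu (2020) fitted the quadratic model to cosmic chronometer, supernova, BAO and cosmic microwave background (CMB) data. The tightest limit known to us on $\alpha=\eta/2\kappa^2$ comes from neutron stars, $-10^{-38}<\alpha/({\rm cm^3\,erg^{-1}})<10^{-37}$ (Akarsu et al. 2018a). Binary pulsars and nucleosynthesis have also been used (Nazari, Roshan & De Martino 2022; Akarsu et al. 2024b).

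For the powered model without a cosmological constant, Martins & Vieira (2025) improved the analysis of Faria et al. (2019) to $|n|\lesssim10^{-2}$. The dimensionless logarithmic coupling is limited at the level $10^{-1}$ (Akarsu et al. 2019). The scale-independent coupling is limited at the level $10^{-5}$ by pulsars (Akarsu, Nazari & Roshan 2023) and $10^{-7}$ in the dark sector (Akarsu et al. 2018b). A recent study of structure growth still finds room for deviations from $\Lambda$CDM (de la Cruz-Dombriz, Dunsby & Sarkar 2026).

Here we use the fact that $T_{\mu\nu}$ contains the electromagnetic field, so that $\mathbf T^2$ couples light to the matter it crosses. Related ideas exist for other theories. GW170817 was used to bound the tensor speed and disformal photon couplings in scalar-tensor gravity (Baker et al. 2017; Sakstein & Jain 2017). Feng & Carloni (2020) found that light and gravitational waves have different speeds inside matter in their generalized coupling theory. Lacombe, Mukohyama & Seitz (2024) argued that $f(R,\text{Matter})$ theories must face particle physics limits, and obtained one for the squared trace of $T_{\mu\nu}$. To our knowledge, the refractive index of EMSG has not been used before, and no comparable bound is available for an unspecified function of $\mathbf T^2$.

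Section 2 gives the cosmological equations and the refractive index. Section 3 contains the data analysis and the main result. Section 4 treats the multi-component model, and section 5 concludes. All numbers are obtained by inserting published measurements into closed formulae.

## 2 Energy-momentum squared cosmology

We use the signature $(-,+,+,+)$ and Heaviside units with $c=\hbar=1$. The action is

$$S=\frac1{2\kappa^2}\int d^4x\sqrt{-g}\,f(R,\mathbf T^2)+S_{\rm m},\tag{2.1}$$

where $\kappa^2=8\pi G$ and $T_{\mu\nu}$ is the energy-momentum tensor of the whole matter action $S_{\rm m}$. All the models named above have the form

$$f=R+2\kappa^2\Phi(x),\qquad x=\sqrt{\mathbf T^2},\tag{2.2}$$

with any cosmological constant included in $\Phi$. Variation of the metric gives

$$G_{\mu\nu}=\kappa^2\Big(T_{\mu\nu}+\Phi g_{\mu\nu}-\frac{\Phi'}{x}\Theta_{\mu\nu}\Big),\qquad \Theta_{\mu\nu}=\frac{\delta\mathbf T^2}{\delta g^{\mu\nu}}.\tag{2.3}$$

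For dust we have $T_{\mu\nu}=\rho u_\mu u_\nu$ and $x=\rho$. The tensor $\Theta_{\mu\nu}$ depends on how the fluid is varied, and we treat two prescriptions.

- Prescription A drops the second derivative of the fluid Lagrangian and gives $\Theta_{\mu\nu}=-\rho^2u_\mu u_\nu$ (Board & Barrow 2017). It is the usual choice in cosmological fits.
- Prescription B varies the fluid action of Brown (1993) in full and gives $\Theta_{\mu\nu}=\rho^2(g_{\mu\nu}+u_\mu u_\nu)$ (Akarsu, Bulduk & Katirci 2026; see also Akarsu et al. 2024a).

With $\xi(\rho)=\Phi'(\rho)$, the source in eqn. (2.3) is a perfect fluid with

$$\text{A:}\quad\rho_{\rm eff}=\rho(1+\xi)-\Phi,\qquad p_{\rm eff}=\Phi,\tag{2.4}$$

$$\text{B:}\quad\rho_{\rm eff}=\rho-\Phi,\qquad p_{\rm eff}=\Phi-\rho\xi.\tag{2.5}$$

In a flat FLRW universe,

$$3H^2=\kappa^2\rho_{\rm eff},\qquad\dot\rho_{\rm eff}+3H(\rho_{\rm eff}+p_{\rm eff})=0.\tag{2.6}$$

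A subscript $0$ denotes the present value, and $a_0=1$. We assume $|\xi|<1$, which section 2.2 shows to be necessary.

### 2.1 Integrating the continuity equation

For prescription A put $h=\rho(1+\xi)$. The continuity equation reads $\dot h+3Hh=\dot\Phi=\xi\dot\rho$. Dividing by $h$ and integrating, we get

$$h=Ma^{-3}e^{J(\rho)},\qquad J(\rho)=\int_{\rho_0}^{\rho}\frac{\xi}{1+\xi}\,\frac{d\tilde\rho}{\tilde\rho},\qquad M=\rho_0(1+\xi_0).\tag{2.7}$$

This gives $a$ as a function of $\rho$, so $\rho(a)$ is monotone. We take the physical case in which the density falls as the universe expands.

For prescription B the continuity equation is $(1-\xi)(\dot\rho+3H\rho)=0$. Hence $\rho=Ma^{-3}$, now with $M=\rho_0$.

In each case we compare with the $\Lambda$CDM model

$$H_\Lambda^2=\frac{\kappa^2}3\big[Ma^{-3}-\Phi(\rho_0)\big]=H_0^2\big[\Omega_ma^{-3}+1-\Omega_m\big],\qquad\Omega_m=\frac{\kappa^2M}{3H_0^2},\tag{2.8}$$

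and define $D=3(H^2-H_\Lambda^2)/\kappa^2$. For prescription A,

$$D=Ma^{-3}(e^J-1)-\Phi(\rho)+\Phi(\rho_0),\qquad d\Phi=h\,dJ=Ma^{-3}\,d(e^J).$$

For prescription B, $D=\Phi(\rho_0)-\Phi(\rho)$. We therefore have the exact relations

$$\text{A:}\quad D=M\int_{\rho_0}^{\rho}\big[a^{-3}-a(\tilde\rho)^{-3}\big]\,d\big(e^{J(\tilde\rho)}\big),\qquad\quad\text{B:}\quad D=-\int_{\rho_0}^{\rho}\xi\,d\tilde\rho.\tag{2.9}$$

The departure from $\Lambda$CDM is thus controlled by $\xi$ at the densities through which the universe has passed.

### 2.2 Propagation of light and gravitational waves

Let $S_{\rm m}$ contain a neutral perfect fluid and the Maxwell field. Then

$$T_{\mu\nu}=(\rho+p)u_\mu u_\nu+pg_{\mu\nu}+\tau_{\mu\nu},\qquad\tau_{\mu\nu}=F_{\mu\lambda}F_\nu{}^\lambda-\tfrac14g_{\mu\nu}F_{\lambda\sigma}F^{\lambda\sigma}.$$

The tensor $\tau_{\mu\nu}$ is traceless, and $\tau_{\mu\nu}u^\mu u^\nu=(E^2+B^2)/2$ in terms of the fields in the fluid frame. Therefore

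$$\mathbf T^2=\rho^2+3p^2+(\rho+p)(E^2+B^2)+\tau_{\mu\nu}\tau^{\mu\nu}.\tag{2.10}$$

The action is even in the potential $A_\mu$, so a weak wave does not mix linearly with perturbations of the fluid or the metric. Its Lagrangian is the part of (2.1) quadratic in $A_\mu$:

$$\mathcal L_2=\tfrac12(1+\xi)E^2-\tfrac12(1-\xi)B^2,\qquad\xi=\frac{\rho+p}{\kappa^2}\,\frac{\partial f}{\partial\mathbf T^2}.\tag{2.11}$$

For dust and the form (2.2), this $\xi$ equals $\Phi'(\rho)$, the function in eqn. (2.9). We have varied only $A_\mu$, so the choice between prescriptions A and B does not enter.

Eqn. (2.11) describes a medium with permittivity $1+\xi$ and inverse permeability $1-\xi$. Both polarizations obey $(1+\xi)\omega^2=(1-\xi)k^2$, and the refractive index is

$$\boxed{N^2=\frac{1+\xi}{1-\xi}.}\tag{2.12}$$

It is exact in the coupling and independent of frequency. If $|\xi|>1$, then $\omega^2<0$ and modes grow at a rate proportional to $k$. At $|\xi|=1$ the equations degenerate. Light can therefore propagate only where $|\xi|<1$.

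On the same background, eqn. (2.3) is Einstein's equation with a perfect fluid source. Short gravitational waves follow the null geodesics of $g_{\mu\nu}$, as in GR. The ratio of their speed to that of light is $N$.

### 2.3 Implication for the published solution

Ranjit, Rudra & Kundu (2020) use the quadratic model with $\kappa=1$, $\eta<0$ and $p=-\rho/3$. Their solution is

$$\rho=-\frac{3W(y)}{4\eta},\qquad y=\tfrac43|\eta|\,e^{-C_1/3}(1+z)^2,$$

where $W$ is the Lambert function. Eqn. (2.11) gives $\xi=2\eta\rho/3=-W(y)/2$. The condition $|\xi|<1$ becomes $y<2e^2\simeq14.8$.

Among their tabulated best fits, the smallest $y$ at $z=0$ belongs to $\eta=-0.0020342$, $C_1=-32.9896$, and equals about $162$. All of those fits therefore lie in the region where light does not propagate.

## 3 Observational data analysis

A signal that enters our Galaxy crosses every density between the intergalactic value and about $10^5$ times the cosmic mean. The homogeneous universe had the same densities at earlier times. One nearby event can therefore constrain $\xi$ over the whole late expansion history.

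### 3.1 The model

We let $\Phi$ be any twice differentiable **monotone** function, with $|\xi|<1$ at the densities considered. By eqn. (2.12), monotonicity means that light is either nowhere faster or nowhere slower than gravitational waves. For prescription A we also assume $N\ge1/2$, that is, light is at most twice as fast as gravitational waves.

The models of section 1 are monotone. They form the family

$$\xi(\rho)=\xi_0(\rho/\rho_0)^{2n-1}.\tag{3.1}$$

Here $n=0$ is the logarithmic model, $n=1/2$ is the scale-independent model, and $n=1$ is the quadratic model, for which $\xi_0=2\alpha\rho_0$. We take $\rho_0=1.5\times10^{-6}\,{\rm GeV/cm^3}=2.4\times10^{-9}\,{\rm erg/cm^3}$.

### 3.2 The data

GRB 170817A arrived $1.74\pm0.05$ s after GW170817, from a distance of about 40 Mpc. Abbott et al. (2017) adopt the lower limit 26 Mpc and an emission lag between 0 and 10 s. For constant speeds they obtain

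$$-3\times10^{-15}\le\frac{v_{\rm GW}-v_{\rm EM}}{v_{\rm EM}}\le7\times10^{-16}.\tag{3.2}$$

We adopt the same lag and take both signals to be first arrivals. The travel times then differ by at most about 8.3 s. The burst is a weak field in the sense of eqn. (2.11) except close to the merger, a region which we count as part of the source.

We make two assumptions about the matter along the path.

**(H1) Galactic halo.** On some stretch of the path the density falls from $\rho_1$ to $\rho_0$ with $|d\ln\rho/dl|\le1/\ell$. We use $(\rho_1,\ell)=(10^5\rho_0,\,1\text{ kpc})$ and $(40\rho_0,\,10\text{ kpc})$.

These values are conservative. The dark matter density at the solar radius of 8 kpc is about $0.3\,{\rm GeV/cm^3}=2\times10^5\rho_0$ (Read 2014). The profile of Navarro, Frenk & White (1997) has $|d\ln\rho/dr|<3/r$, so its scale length exceeds 2.6 kpc outside that radius. Densities below $40\rho_0$ occur beyond 200 kpc, where the scale length exceeds 60 kpc. If the path reached only some minimum density above $\rho_0$, section 3.4 would hold with that density as the reference epoch.

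**(H2) Intergalactic path.** At least $L=10$ Mpc of the path has $\rho\le10\rho_0$.

This is a quarter of the path, whereas denser regions can fill at most a tenth of the volume of the universe. We use (H2) only in section 3.5.

### 3.3 Analysis with GW170817 and GRB 170817A

Consider first a static spacetime with the fluid at rest. Let $dl$ be the optical length element of $g_{\mu\nu}$, which includes the Shapiro delay. Along a given path a gravitational signal takes the time $\int dl$, and light takes the time $\int N\,dl$. By Fermat's principle each first arrival minimizes its own integral. We call the two rays $\Gamma_g$ and $\Gamma_\gamma$ and their travel times $t_g$ and $t_\gamma$. The rays need not coincide, since light is refracted.

If $\xi\ge0$, then $N\ge1$. Using $\Gamma_\gamma$ as a trial path for the gravitational signal gives

$$t_\gamma-t_g\ge\int_{\Gamma_\gamma}(N-1)\,dl.$$

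If $\xi\le0$, then $N\le1$. Using $\Gamma_g$ as a trial path for light gives

$$t_g-t_\gamma\ge\int_{\Gamma_g}(1-N)\,dl.$$

In either case one of the two rays, which we call $\Gamma$, satisfies

$$\int_\Gamma|N-1|\,dl\le t_*,\qquad t_*=10\text{ s}.\tag{3.3}$$

The expansion ($z\simeq0.01$) and peculiar velocities ($v\sim10^{-3}$) multiply the integrand by factors within about one percent of unity. Rounding 8.3 s up to 10 s allows for them.

From eqn. (2.12) we have $\xi=(N^2-1)/(N^2+1)$, and so

$$|\xi|=\frac{1+N}{1+N^2}\,|N-1|\le1.21\,|N-1|,\qquad\frac{|\xi|}{1+\xi}=\frac{1+N}{2N^2}\,|N-1|\le3\,|N-1|.\tag{3.4}$$

The first inequality holds for all $N>0$, because the prefactor has maximum $(1+\sqrt2)/2$. The second holds for $N\ge1/2$. For $N\ge1$ both constants can be replaced by 1.

### 3.4 Joint analysis with GW170817 + Galactic halo

On the stretch in (H1) we have $dl\ge\ell\,|d\ln\rho|$, and every density in $[\rho_0,\rho_1]$ occurs. The rest of the path contributes a non-negative amount to eqn. (3.3). Hence

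$$\int_{\rho_0}^{\rho_1}|N-1|\,\frac{d\rho}\rho\le\frac{t_*}\ell.\tag{3.5}$$

Put $\epsilon=3t_*/\ell\ll1$, and consider an epoch with $\rho_0\le\rho\le\rho_1$.

For prescription B, eqns. (2.9), (3.4) and (3.5) give

$$|D|\le\rho\int_{\rho_0}^{\rho}|\xi|\,\frac{d\tilde\rho}{\tilde\rho}\le\epsilon Ma^{-3}.$$

For prescription A, the bracket in eqn. (2.9) lies between $0$ and $a^{-3}$, and $J$ is monotone. Thus $|D|\le Ma^{-3}|e^J-1|$. If $\xi\ge0$, eqns. (3.4) and (3.5) give $0\le J\le\epsilon/3$. If $\xi\le0$, they give $-\epsilon\le J\le0$. In both cases $|e^J-1|\le\epsilon$, so again $|D|\le\epsilon Ma^{-3}$.

For $\Omega_m\le1$, eqn. (2.8) implies $Ma^{-3}\le3H_\Lambda^2/\kappa^2$. We arrive at the main result. For every $\Phi$ of section 3.1 and for both prescriptions,

$$\boxed{\left|\frac{H^2(a)}{H_\Lambda^2(a)}-1\right|\le\frac{3t_*}\ell\qquad\text{whenever }\rho_0\le\rho(a)\le\rho_1.}\tag{3.6}$$

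Table 1 gives the values, using $1\text{ kpc}=1.03\times10^{11}$ s.

**Table 1.** Largest allowed departure from $\Lambda$CDM for an arbitrary monotone function. The redshift is $(\rho_1/\rho_0)^{1/3}-1$.

| $\rho_1/\rho_0$ | Redshift range | $\ell$ | Bound in eqn. (3.6) |
|---|---|---|---|
| $40$ | $z\le2.4$ | 10 kpc | $3\times10^{-11}$ |
| $10^5$ | $z\le45$ | 1 kpc | $3\times10^{-10}$ |

Apart from the factor 3, eqn. (3.6) is the strongest such bound that eqn. (3.5) allows. To see this, put $b=\sqrt{t_*/\ell}$. Take $\xi=b$ for $\rho_1e^{-b}<\rho<\rho_1$ and $\xi=0$ elsewhere, with the edges smoothed. To leading order in $b$ this saturates eqn. (3.5), and prescription B gives $|D(\rho_1)|=\rho_1t_*/\ell$.

A pointwise bound follows if $|\rho\xi'|\le K|\xi|$ for some constant $K$. Any $\rho\in[\rho_0,\rho_1]$ is an endpoint of an interval of unit length in $\ln\rho$ inside this range. On that interval $|\xi(\tilde\rho)|\ge|\xi(\rho)|e^{-K|\ln(\tilde\rho/\rho)|}$. Since $\int_0^1e^{-Ks}ds\ge1/(1+K)$, eqns. (3.4) and (3.5) give

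$$|\xi(\rho)|\le1.21\,(1+K)\,\frac{t_*}\ell.\tag{3.7}$$

Corrections of relative order $\xi$ to the density-redshift relation and to optical observables are then similarly negligible. The family (3.1) has $K=|2n-1|$.

### 3.5 Joint analysis with GW170817 + Galactic halo + intergalactic path

We now specialize to the family (3.1). For $n=1/2$ the index is independent of the density, so neither (H1) nor (H2) is needed. Eqn. (3.2) gives

$$-3\times10^{-15}\le\xi_0\le7\times10^{-16}\qquad(n=1/2).\tag{3.8}$$

For $n<1/2$ we have $|\xi|\ge10^{2n-1}|\xi_0|$ on the length $L$ in (H2). Eqns. (3.3) and (3.4) give

$$|\xi_0|\le1.21\,\frac{t_*}L\,10^{1-2n}<1.2\times10^{-13-2n}\qquad(n<1/2).\tag{3.9}$$

This is $1.2\times10^{-13}$ for the logarithmic model and $3.8\times10^{-14}$ for $n=1/4$.

For $n>1/2$ we integrate eqn. (3.1) over $\ln\rho$ up to $\rho_1=10^5\rho_0$. Eqns. (3.4) and (3.5) give

$$|\xi_0|<1.2\times10^{-10}\,\frac{2n-1}{10^{5(2n-1)}-1}\qquad(n>1/2).\tag{3.10}$$

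For the quadratic model this is $|\eta|\rho_0/\kappa^2<1.2\times10^{-15}$. It is weaker than the neutron star limit, which we improve in section 4.2.

Finally, suppose that the powered term drives the acceleration without a cosmological constant. Then $\Phi\propto x^{2n}$ and $\xi_0=2n\Phi(\rho_0)/\rho_0$. We require $-\Phi(\rho_0)\ge1.5\rho_0$, which corresponds to $\Omega_m\lesssim0.4$. It follows that $3|n|\le|\xi_0|$.

Eqn. (3.7) now gives $3|n|\le1.2\times10^{-10}(2+2|n|)$, so that $|n|<10^{-10}$. Inserting this into eqn. (3.9), we obtain

$$\boxed{|n|<4\times10^{-14}.}\tag{3.11}$$

The powered term must be a cosmological constant to this accuracy.

## 4 Multi-component model

Some authors replace $\Phi(x)$ by a sum $\sum_i\Phi(x_i)$, where $x_i$ is built from the $i$-th component alone (see Akarsu, Bulduk & Katirci 2026). This separable model lacks the mixed term in eqn. (2.10), so section 3 does not apply to it. If the same function is used for every component, however, the electromagnetic field has the Lagrangian

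$$\mathcal L=\tfrac12(E^2-B^2)+\Phi(x),\qquad x^2=\tau_{\mu\nu}\tau^{\mu\nu}=(E^2-B^2)^2+4(\mathbf E\cdot\mathbf B)^2.\tag{4.1}$$

This can be tested in the laboratory.

### 4.1 Analysis with vacuum birefringence data

Take $\mathbf B=B_0\hat{\mathbf z}+\mathbf b$ and $\mathbf E=\mathbf e$, where $\mathbf e$ and $\mathbf b$ are small. To second order,

$$x=B_0^2+2B_0b_z+b^2-e^2+2e_z^2,$$

$$\mathcal L_2=\tfrac12(1-2\Phi')(e^2-b^2)+2\Phi'e_z^2+2x\Phi''b_z^2,$$

with the coefficients evaluated at $x=B_0^2$. For a wave travelling across the field, the modes with $\mathbf e$ parallel and perpendicular to it have

$$N_\parallel^2=\frac{1+2\Phi'}{1-2\Phi'},\qquad N_\perp^2=\frac{1-2\Phi'}{1-2\Phi'-4x\Phi''}.\tag{4.2}$$

In the family (3.1), $x\Phi''=(2n-1)\Phi'$. For $n\le1/2$ the value 1 lies between the two indices, so $|N_\parallel-N_\perp|\ge|N_\parallel-1|$. A small birefringence therefore forces $\Phi'$ to be small, and we may linearize:

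$$N_\parallel-N_\perp=2(\Phi'-x\Phi'')=4(1-n)\,\xi_0\,(B_0^2/\rho_0)^{2n-1}.\tag{4.3}$$

The PVLAS experiment measured $(12\pm17)\times10^{-23}$ for this difference at 2.5 T (Ejlli et al. 2020). We neglect the fringe fields and use the two-sigma limit $4.6\times10^{-22}$. Since $B_0^2=5.0\times10^7\,{\rm erg/cm^3}=2.1\times10^{16}\rho_0$, we get

$$|\xi_0|<\frac{1.15\times10^{-22}}{1-n}\,\big(2.1\times10^{16}\big)^{1-2n}\qquad(n\le1/2).\tag{4.4}$$

Two known results check the calculation. For $n=1/2$, eqn. (4.1) is proportional to ModMax electrodynamics (Bandos et al. 2020) with $\tanh\gamma=2\xi_0$. The link between ModMax and $\sqrt{\mathbf T^2}$ is due to Babaei-Aghbolagh et al. (2022), and eqn. (4.4) in this case is the ModMax limit discussed by Sorokin (2022). For $n=1$ the leading birefringence vanishes, in agreement with Ferko, Smith & Tartaglino-Mazzucchelli (2023).

### 4.2 Analysis with light-by-light scattering data

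For the quadratic model we turn to photon scattering. This method was applied to Born-Infeld theories by Ellis, Mavromatos & You (2017) and Beltrán Jiménez et al. (2021). In both the original and the separable model, the four-photon term is

$$\alpha\,\tau_{\mu\nu}\tau^{\mu\nu}=\zeta_1(F_{\mu\nu}F^{\mu\nu})^2+\zeta_2F_{\mu\nu}F^{\nu\lambda}F_{\lambda\sigma}F^{\sigma\mu},\qquad\zeta_1=-\frac\alpha4,\quad\zeta_2=\alpha.\tag{4.5}$$

The CMS and TOTEM Collaborations (2024) searched for these operators at diphoton masses where Standard Model light-by-light scattering is negligible. The cross section they use is

$$\frac{d\sigma}{d\Omega}=\frac{(s^2+t^2+st)^2}{16\pi^2s}\,\big(48\zeta_1^2+40\zeta_1\zeta_2+11\zeta_2^2\big).\tag{4.6}$$

At 95% confidence they find $|\zeta_1|<0.073\,{\rm TeV^{-4}}$ and $|\zeta_2|<0.15\,{\rm TeV^{-4}}$, for one coupling at a time.

The couplings enter eqn. (4.6) only through an overall factor, so the limit applies to that factor with unchanged acceptance. For eqn. (4.5) the factor is $(3-10+11)\alpha^2=4\alpha^2$. Hence $4\alpha^2<48\,(0.073\,{\rm TeV^{-4}})^2$. With $1\,{\rm TeV^4}=2.09\times10^{50}\,{\rm erg/cm^3}$, this is

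$$\boxed{|\alpha|=\frac{|\eta|}{2\kappa^2}<0.25\,{\rm TeV^{-4}}\simeq1.2\times10^{-51}\,{\rm cm^3/erg}.}\tag{4.7}$$

The limit on $\zeta_2$ gives the same value. At a neutron star density of $10^{36}\,{\rm erg/cm^3}$, the relative correction $|\alpha|\rho$ is then at most about $10^{-15}$.

## 5 Discussion and conclusion

We have shown that one function $\xi(\rho)$ determines both the departure of an EMSG dust universe from $\Lambda$CDM and the speed of light in matter. This gave the bound (3.6), which needs no parametrization of the theory. Within its assumptions, EMSG cannot produce a percent-level change of the late expansion history. Table 2 compares the limits on particular models with the earlier ones cited in section 1.

**Table 2.** Upper limits on the absolute value of each parameter.

| Model | Parameter | Earlier limit | Action (2.1) | Separable model |
|---|---|---|---|---|
| Powered, no $\Lambda$ | $n$ | $\sim10^{-2}$ | $4\times10^{-14}$ | not derived |
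| Logarithmic | $\xi_0$ | $\sim10^{-1}$ | $1.2\times10^{-13}$ | $2.5\times10^{-6}$ |
| Scale-independent | $\xi_0$ | $10^{-7}$ to $10^{-5}$ | $3\times10^{-15}$ | $2.3\times10^{-22}$ |
| Quadratic | $\alpha$ in ${\rm cm^3/erg}$ | $10^{-38}$ to $10^{-37}$ | $1.2\times10^{-51}$ | $1.2\times10^{-51}$ |

The results have the following limitations.

1. The limits of section 3 are inequalities conditional on the emission lag and on (H1) and (H2). They scale as $t_*/\ell$ or $t_*/L$, so a lag of 1000 s would weaken them by two orders of magnitude.
2. Monotonicity is needed, because for a function whose derivative changes sign the delay and advance along one ray could cancel.
3. Section 3 treats matter as a continuous fluid, as the cosmological fits do. If $\Phi$ were evaluated on individual particles, both the refractive index and the Friedmann equations would need to be derived again (compare Pinto & Avelino 2026).
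4. Eqn. (4.7) assumes that the quadratic action applies to photons up to collision energies of about 2 TeV. The neutron star limit does not need this assumption.
5. Models in which photons are excluded from the modification are not constrained here. For $f$ nonlinear in $R$, eqn. (2.12) still holds, but we have not derived an analogue of eqn. (3.6).

Further mergers with electromagnetic counterparts will sample other lines of sight. They can test the cancellation in item 2 and extend the analysis to functions that are not monotone.
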